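# Learning the Structure of Regular Vine Copulas and X-Vines in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regular vine model arranges bivariate copulas along a sequence of trees. There are $2^{\Theta(d^2)}$ such sequences on $d$ variables, and the standard selection heuristic can miss the true one however large the sample. We prove that the true sequence is generically identifiable and can be learned consistently in polynomial time, with or without truncation. For vine copulas, this holds on an open dense set of specifications and at almost every parameter of the usual families, provided no two Gaussian components are adjacent. It also holds for X-vine models of multivariate extremes built from the usual tail copula families, given threshold exceedances. The proof rests on a hidden independence property of simplified vines, which reduces every tree to a problem about triples of variables. The algorithm uses only ranks and tolerates small departures from the simplifying assumption. At a fixed truncation level and signal strength, $O(\log d)$ observations suffice for vine copulas.

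**Key words:** identifiability, multivariate extremes, pair copula construction, regular vine, simplifying assumption, structure learning

## 1 Introduction

Regular vines build dependence models in any dimension from bivariate components (Bedford and Cooke, 2002). Kiriliouk, Lee and Segers (2025) carried the construction over to tail copula densities and called the result X-vines. In both settings, the model depends on the chosen tree sequence. A basic question is whether that sequence is determined by the distribution, and whether it can be found without searching through all $d!\,2^{\binom{d-2}{2}-1}$ possibilities.

The usual method is the greedy algorithm of Dißmann et al. (2013), which puts the strongest dependence in the first trees. Kiriliouk et al. (2025) adapt it to extremes and list the absence of a recovery guarantee first among their open problems. For ordinary copulas, structure selection is likewise regarded as open (Czado and Nagler, 2022; Vatter and Nagler, 2025).

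To see the difficulty, take the five-dimensional vine with edges
$$
T_1:\ 12,\ 23,\ 24,\ 45;\quad T_2:\ 13;2,\ \ 34;2,\ \ 25;4;\quad T_3:\ 14;23,\ \ 35;24;\quad T_4:\ 15;234 .
$$
Given $T_1$, two of the three candidates $13;2$, $34;2$ and $14;2$ must be chosen. One might hope to reject $14;2$ because it violates the simplifying assumption. It never does. We show that, once the earlier trees are correct, *every* admissible candidate is simplified. This same fact makes the problem tractable. After conditioning on variable 2, the variables $1,3,4$ have a single trivariate copula, whatever the conditioning value. Generically, this copula is simplified given variable 3 and not given variable 1 or 4, which reveals the path $1-3-4$.

We turn this observation into three results.

1. **Identifiability.** Generically, a vine copula is simplified along only one tree sequence, up to its truncation level (Theorem 4.5). The same is true of X-vines whose first tree uses the standard tail copula families (Theorem 4.6).
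2. **Recovery.** A rank-based algorithm finds that sequence with probability tending to one, using $O(d^3)$ trivariate statistics per tree (Theorem 5.1). It needs no smoothness and no knowledge of the pair copula families or the truncation level.
3. **Sample size.** At a fixed truncation level and signal strength, $O(\log d)$ observations suffice for vine copulas (Theorem 5.2). In a model with random parameters, we bound the signal strength too and obtain polynomial sample size (Proposition 5.3).

For degenerate models, finding the lowest truncation level is NP-hard (Proposition 4.8).

The closest earlier work is by Kraus and Czado (2017). They select trees using the test of the simplifying assumption of Kurz and Spanhel (2022), and for C-vines they look one tree ahead. We owe that idea to them; their evidence is empirical. Nagler (2025) observes that changing the structure usually destroys the simplifying assumption, and Theorem 4.5 makes this precise. Gaussian, Student and Clayton copulas in $d$ dimensions are known exceptions (Stöber et al., 2013). Vatter and Nagler (2025) give guarantees relative to a randomly sampled set of candidate vines. Recovery guarantees exist for Markov trees (Chow and Liu, 1968; Engelke and Volgushev, 2022) and for thin junction trees (Chechetka and Guestrin, 2007), which need not be vines and whose learning cost is exponential in the width. We know of no earlier polynomial-time method that provably recovers a general regular vine.

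Section 2 fixes notation and Section 3 gives the independence property. Section 4 treats identifiability, Section 5 treats learning from data, and Section 6 discusses limitations. Proofs are in the appendix.

## 2 Background

Write $[d]=\{1,\dots,d\}$ with $d\ge3$, and $D\cup a$ for $D\cup\{a\}$. The letter $K$ denotes constants that may change from line to line.

### 2.1 Regular vine sequences

A regular vine sequence $\mathcal V=(T_1,\dots,T_{d-1})$ starts with a tree $T_1$ on $[d]$. For $j\ge2$, $T_j$ is a tree on the edges of $T_{j-1}$, and it may join two of them only if they share a node. The *complete union* of an edge is the set of variables it involves. An edge is written $(a,b;D)$ if its endpoints have complete unions $D\cup a$ and $D\cup b$.

We call the empty set, the singletons and the complete unions *vine sets*. The nodes of $T_j$ are identified with the vine sets of size $j$. We use three standard facts (Bedford and Cooke, 2002; Kovács and Szántai, 2016; Kiriliouk et al., 2025, supplement).

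- **(V1)** Conditioning sets $D$ are vine sets. The edges whose complete unions lie in a vine set $A$ form a regular vine on $A$.
- **(V2)** Suppose $A$ and $A\setminus v$ are vine sets, with $v\in A$. The edges within $A$ that involve $v$ are $(v,b_l;D_l)$, $l=1,\dots,t$, where $D_1=\varnothing$, $D_{l+1}=D_l\cup b_l$ and $D_{t+1}=A\setminus v$. Conversely, a new variable can be attached in this way along any maximal chain of vine sets.
- **(V3)** The nodes of $T_j$ that contain a given variable form a subtree.

### 2.2 Vine copulas and X-vines

For a random vector $X$ with a density, put $U_{a|D}=F_{a|D}(X_a\mid X_D)$. Its law is *simplified along $\mathcal V$* if, at every edge $e=(a,b;D)$, the pair $(U_{a|D},U_{b|D})$ is independent of $X_D$. The density $c_e$ of that pair is the pair copula at $e$. Writing $h(u|v)=\int_0^u c(t,v)\,dt$ for a bivariate copula density $c$, we have
$$
U_{a|D\cup b}=h_{a|b;D}(U_{a|D}\mid U_{b|D}). \tag{2.1}
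$$
The copula density of $X$ is $\prod_e c_e(U_{a|D},U_{b|D})$. Any choice of pair copulas defines such a *vine copula*. It is *$q$-truncated* if $c_e\equiv1$ in all trees after $T_q$. The case $q=d-1$ means no truncation.

A *tail copula density* is a function $r\geq 0$ on $(0,\infty)^d$ that is homogeneous of order $1-d$ and has Lebesgue margins. Let $P_j$ be the law of a vector $Z$ with density $r(z)\mathbf 1(z_j<1)$, and let $\mathsf E_j$ be its expectation. For $j\in D$, the conditional distribution function of $Z_a$ given $Z_D$ does not depend on $j$. It defines $U_{a|D}$, which is a function of ratios of the coordinates of $Z$.

An *X-vine* has the form
$$
r=\prod_{\{a,b\}\in T_1}r_{ab}\cdot\prod_{e\in T_2\cup\dots\cup T_{d-1}}c_e(U_{a|D},U_{b|D}).
$$
Kiriliouk et al. (2025, Sections 3, 5 and 7.1) show that any bivariate tail copula densities $r_{ab}$ and copula densities $c_e$ define a tail copula density in this way, with the $r_{ab}$ as margins. They also show that (2.1) holds and that, under $P_j$ with $j\in D$, the pair at $e$ has density $c_e$ and is independent of $Z_D$.

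For an X-vine, any statement about a set $E$ of conditioning variables assumes $E\ne\varnothing$ and refers to $X=Z$ under $P_j$ with $j\in E$.

## 3 Local trees and hidden simplification

**Definition 3.1 (Local tree).** For a vine set $E$, let $N(E)$ be the set of $a\notin E$ such that $E\cup a$ is a vine set. The *local tree* $\tau_E$ on $N(E)$ joins $a$ and $b$ if $(a,b;E)$ is an edge of $\mathcal V$. Put $W^E_a=U_{a|E}$ for $a\in N(E)$.

Thus $\tau_\varnothing=T_1$. For $j\ge2$, the sets $N(E)$ with $|E|=j-1$ are determined by the earlier trees. They index the blocks of the line graph of $T_{j-1}$, and these blocks are cliques. Choosing $T_j$ therefore amounts to choosing a spanning tree $\tau_E$ on each $N(E)$, without further constraints.

**Theorem 3.2 (Hidden simplification).** *Consider a vine copula or an X-vine along $\mathcal V$, and a vine set $E$.*

1. *The variables $U_{a|D}$, where $D\supseteq E$, $a\notin D$, and $D$ and $D\cup a$ are vine sets, are jointly independent of $X_E$. In particular, so is $W^E$.*
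2. *Their joint law depends only on the pair copulas whose conditioning sets contain $E$. It is the same for vine copulas and X-vines.*
3. *If the model is $(|E|+1)$-truncated, then $W^E$ is a Markov tree on $\tau_E$ with edge copulas $c_{a,b;E}$.*

By part 1, every candidate edge $(a,b;E)$ with $a,b\in N(E)$ is simplified. Tests applied to these candidates cannot distinguish true edges from false ones, so we look one level higher.

For random variables $A,B,S$ in $[0,1]$, define $\mathcal D(A,B;S)\ge0$ by
$$
\mathcal D(A,B;S)^2=\int_{[0,1]^3}\operatorname{Cov}\{(A-u)_+(B-v)_+,\ (S-w)_+\}^2\,du\,dv\,dw .
$$
This is a Hilbert–Schmidt independence criterion (Gretton et al., 2005). It vanishes exactly when $(A,B)$ is independent of $S$. For distinct $x,y,s\in N(E)$, put
$$
\Delta_E(x,y;s)=\mathcal D(U_{x|E\cup s},U_{y|E\cup s};U_{s|E}).
$$

**Corollary 3.3 (Reduction to triples).** *Let $h^E_{x|s}$ be the conditional distribution function of $W^E_x$ given $W^E_s$. Then $U_{x|E\cup s}=h^E_{x|s}(W^E_x\mid W^E_s)$. Hence $\Delta_E(x,y;s)=0$ if and only if the conditional copula of $(W_x^E,W_y^E)$ given $W_s^E$ is constant. This is the case whenever $x$ and $y$ are both neighbours of $s$ in $\tau_E$.*

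## 4 Identifiability

### 4.1 Recovering a local tree

**Definition 4.1 (Non-degeneracy).** A triple $(x,y;s)$ of distinct elements of $N(E)$ is *off-path* if $s$ is not on the path from $x$ to $y$ in $\tau_E$. The model is *non-degenerate at $E$* if $\Delta_E>0$ on all off-path triples. A $q$-truncated vine copula is *non-degenerate* if this holds at every vine set $E$ with $|E|<q$.

A *walk* from $x$ to $z$ is a sequence $x=v_0,\dots,v_l=z$ in $N(E)$, with $l\ge2$, in which any three consecutive terms are distinct. Define
$$
w_E(x,z)=\min_{\text{walks}}\ \max_{0<i<l}\Delta_E(v_{i-1},v_{i+1};v_i), \tag{4.1}
$$
with $\min\varnothing=\infty$.

**Proposition 4.2 (Local recovery).** *If the model is non-degenerate at $E$, then $w_E(x,z)>0$ exactly for the edges $\{x,z\}$ of $\tau_E$. So $\tau_E$ is the unique maximum spanning tree for $w_E$. It is also the only spanning tree on whose two-edge paths $\Delta_E$ vanishes.*

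### 4.2 Vine copulas

Call a positive continuous copula density *rigid* if the following hold for both orders of its arguments. First, $v\mapsto h(\cdot|v)$ is injective. Second, if $R$ and $T$ are increasing homeomorphisms of $(0,1)$ with $h(Ru|Tv)\equiv h(u|v)$, then $T$ is the identity. A Gaussian copula is not rigid, because shifts on the normal scale leave $h$ invariant.

**Definition 4.3 (Admissible family).** A family of positive copula densities $c_\theta$, indexed by a connected open subset of a Euclidean space, is *admissible* if:

- **(A1)** For every $\theta_0$ and $p<\infty$, the maps $\theta\mapsto c_\theta(u,v)$ extend holomorphically to a common complex neighbourhood of $\theta_0$, and the supremum of $|c_\theta/c_{\theta_0}|$ over that neighbourhood has finite $p$th moment under $c_{\theta_0}$.
- **(A2)** The pointwise limits of members include the independence density and a rigid density. The weak limits include the comonotone or the countermonotone copula.

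**Lemma 4.4 (Examples).** *The Clayton, Frank, Gumbel, Joe and two-parameter Student families are admissible, as are their rotations. For any copula density $c^0$, so is the family $(1-t)c^0+t\,c^{\mathrm{Frank}}_\theta$ with $(t,\theta)\in(0,1)\times\mathbb R$. The Gaussian family meets all requirements except the existence of a rigid limit.*

**Theorem 4.5 (Generic identifiability).** *Fix a regular vine sequence $\mathcal V$ and $q\in\{1,\dots,d-1\}$, and consider $q$-truncated vine copulas along $\mathcal V$.*

1. *If the copula is non-degenerate, every regular vine sequence along which it is simplified starts with $T_1,\dots,T_q$.*
2. *Give each edge of $T_1,\dots,T_q$ an admissible or Gaussian family with its own parameter. Suppose no two adjacent edges of the same tree are both Gaussian. Then the copula is non-degenerate for Lebesgue-almost every parameter vector.*
3. *Among all specifications of pair copula densities on $T_1,\dots,T_q$, the non-degenerate ones form an open dense set for the $L^1$ distance.*

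The role of the Gaussian family resembles its role in linear causal discovery (Shimizu et al., 2006).

The theorem also shows that the greedy algorithm is inconsistent. Take $d=3$ with Frank copulas, $c_{12}$ and $c_{23}$ close to independence and $c_{13;2}$ strongly dependent. Kendall's tau is largest for the pair $\{1,3\}$, so this pair enters the first tree. For almost every such parameter, the copula is not simplified along the selected vine.

### 4.3 X-vines

The first tree of an X-vine is never determined by $r$ alone. Let $\{a,b\}$ be a leaf of $T_2$ with neighbour $\{b,c\}$. Then $a$ is a leaf of $T_1$ and can be reattached to $c$. This replaces the edge $(a,c;b)$ by $(a,b;c)$ and leaves all other higher edges unchanged. The new edge is simplified by homogeneity.

Some restriction on the tail copulas is therefore necessary. We use the list $\mathcal L$ of Kiriliouk et al. (2025): the Hüsler–Reiss, logistic, negative logistic and symmetric Dirichlet families. Let $F_{ab}$ be the distribution function of $\log(Z_a/Z_b)$ under $P_b$. For $a<b$, let $\omega(a,b)$ be the infimum of the uniform distances from $F_{ab}$ to the corresponding distribution functions of members of $\mathcal L$.

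Call a positive $q$-truncated X-vine *non-degenerate* if $\omega(a,b)=0$ exactly on the edges of $T_1$, and it is non-degenerate at every vine set $E$ with $1\le|E|<q$.

**Theorem 4.6 (Generic identifiability of X-vines).** *Give each edge of $T_1$ a family from $\mathcal L$, with no two adjacent edges both Hüsler–Reiss. Give the edges of $T_2,\dots,T_q$ families as in Theorem 4.5(2). Then the X-vine is non-degenerate for almost every parameter vector. Every representation of a non-degenerate X-vine with first-tree tail copulas in $\mathcal L$ starts with $T_1,\dots,T_q$.*

**Example 4.7.** The five-dimensional simulation model of Kiriliouk et al. (2025, Section 8.1) combines all four tail families with Clayton, Gumbel and Gaussian pair copulas. This choice of families satisfies the hypotheses.

### 4.4 Degenerate models

Gaussian copulas are simplified along every vine, so the meaningful target for them is a vine with few non-trivial trees.

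**Proposition 4.8 (Hardness).** *Given a rational positive definite matrix $Q$ and an integer $q$, it is NP-hard to decide whether the copula of $N(0,Q^{-1})$ is a $q$-truncated vine copula along some regular vine sequence.*

## 5 Structure learning from data

### 5.1 The algorithm

The data are $n$ independent rows with continuous margins. Fix a block size $m$ and a screening level $\lambda\ge0$.

The basic operation is a *conditional rank*, similar in spirit to the estimator of Hobæk Haff and Segers (2015). Given pairs $(\hat A_i,\hat B_i)$, sort the rows by $\hat B_i$, breaking ties by row number. Cut them into consecutive blocks of between $m$ and $2m$ rows, using a single block if there are fewer than $m$ rows. The conditional rank of row $i$ is the fraction of rows $l$ in its block with $\hat A_l\le\hat A_i$.

**Start for vine copulas.** Let $I_E$ be the set of all rows, for every $E$. Let $\hat U_{a|\varnothing}$ be the ranks in column $a$ divided by $n$. Begin with $j=1$.

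**Start for X-vines.** Let $I_a$ contain the $k$ rows with the largest values in column $a$, and put $I_E=\bigcap_{a\in E}I_a$. Put $\hat V_{ia}=1-(\operatorname{rank}_{ia}-1/2)/n$. Estimate $F_{ab}$ by the empirical distribution of $\log(\hat V_{ia}/\hat V_{ib})$ over $i\in I_b$. Take $T_1$ to be a minimum spanning tree for the resulting weights $\hat\omega$. Let $\hat U_{a|b}$ be the normalised ranks of these ratios within $I_b$. Begin with $j=2$.

**Selecting $T_j$.** For each vine set $E$ of size $j-1$ in the trees selected so far, work on the rows in $I_E$:

1. For distinct $x,s\in N(E)$, let $\hat U_{x|E\cup s}$ be the conditional ranks of $\hat U_{x|E}$ given $\hat U_{s|E}$.
2. Let $\hat\Delta_E(x,y;s)$ be $\mathcal D$ evaluated at the empirical distribution of $(\hat U_{x|E\cup s},\hat U_{y|E\cup s},\hat U_{s|E})$. Replace it by $\infty$ if $\hat U_{x|E}$ or $\hat U_{y|E}$ has absolute sample covariance below $\lambda$ with $\hat U_{s|E}$.
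3. Compute $\hat w_E$ from (4.1), and take $\tau_E$ to be a maximum spanning tree.
4. For the edges $\{x,s\}$ of $\tau_E$, pass $\hat U_{x|E\cup s}$, restricted to $I_{E\cup s}$, to the next level.

The sizes of the sets $N(E)$ at one level sum to at most $2d$, so there are at most $2d^3$ triples. Each statistic takes $O(n^2)$ operations. The weights (4.1) are bottleneck path values in the directed graph with arcs $(x,s)\to(s,y)$. Selecting $q$ trees thus costs $O\{qd^3(n^2+d\log d)\}$ operations. X-vines need $O(d^2)$ univariate minimisations in addition.

The truncation level need not be known, because a truncated model is simplified along every completion of its first $q$ trees.

### 5.2 Consistency

**Theorem 5.1 (Consistent recovery).** *Consider a non-degenerate $q$-truncated vine copula density $c$ or X-vine $r$, with $1\le q\le d-1$. There is $\varepsilon_0>0$ such that the algorithm with $\lambda=0$ returns $T_1,\dots,T_q$ with probability tending to one in the respective case below.*

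1. *The data have a copula density $c^*$ with $\|c^*-c\|_1\le\varepsilon_0$. Moreover, $m\to\infty$ and $m/n\to0$.*
2. *The data have a survival copula density $c^*$ with $t^{d-1}c^*(tz)\to r^*(z)$ almost everywhere as $t\downarrow0$. Here $r^*$ is a tail copula density with $\int_{z_j<1}|r^*-r|\le\varepsilon_0$ for all $j$. Moreover, $m\to\infty$, $m/k\to0$ and $k/n\to0$.*

This includes the correctly specified cases $c^*=c$ and $r^*=r$. No rate of convergence to the tail limit is required.

### 5.3 High dimensions

Distant variables can be almost independent, which makes $\Delta_E$ small on some off-path triples. Screening removes those triples.

**Theorem 5.2 (Sample size).** *Let the data have a $q$-truncated vine copula. Suppose there are $L,\lambda,\kappa>0$ such that, for every vine set $E$ with $|E|<q$:*

- *every $h^E_{x|s}$ is $L$-Lipschitz in each argument;*
- *$|\operatorname{Cov}(W_x^E,W_s^E)|\ge2\lambda$ on the edges of $\tau_E$;*
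- *$\Delta_E(x,y;s)\ge\kappa$ for each off-path triple in which both $W_x^E$ and $W_y^E$ have absolute covariance at least $\lambda/2$ with $W_s^E$.*

*Put $\gamma=\min(\kappa,\lambda)/(10L)^q$ and $m=\lceil n^{2/3}\rceil$. For a universal constant $K$, the algorithm with screening level $\lambda$ returns $T_1,\dots,T_q$ with probability at least $1-\delta$ whenever*
$$
n\ge K\gamma^{-3}+K\gamma^{-2}\log(d/\delta).
$$

The next result verifies these hypotheses for a class of models of growing dimension.

**Proposition 5.3 (Random parameters).** *Fix $q$, a bound on the degrees in $T_1$, and a compact interval $J\subset(0,\infty)$ of positive length. There are positive constants $L,\lambda,K,\beta,\kappa_0$, depending only on these, such that the following holds for every $d$ and every such $q$-truncated vine with Frank pair copulas.*

1. *If the parameters are independent and uniform on $J$, then with probability at least $1-\delta$ the hypotheses of Theorem 5.2 hold with $\kappa=\{\delta/(Kd)\}^{\beta}$.*
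2. *For some choice of parameters in $J$, they hold with $\kappa=\kappa_0$.*

In the first case, both sample size and running time are polynomial in $d$.

## 6 Discussion

The tree sequence of a generic vine model is a property of its distribution, and trivariate statistics suffice to find it. Estimation methods that assume a known structure can therefore be preceded by a consistent selection step.

Several questions remain. Our genericity results do not cover independence copulas placed inside the first $q$ trees, or adjacent Gaussian or Hüsler–Reiss components. For X-vines, the first tree is selected using a parametric list. We have not determined whether reattaching leaves is generically the only ambiguity without such a list. The sample size bound concerns vine copulas and is exponential in $q$. Finally, the signal $\Delta_E$ may be weak in practice, and we have not studied finite-sample performance numerically.

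## A Proofs

### A.1 Proofs for Section 3

**Proof of Theorem 3.2.** Every node of a tree is an endpoint of an edge. So there is a chain of vine sets $E=C_0\subset C_1\subset\dots\subset[d]$ with $C_i=C_{i-1}\cup v_i$. This is a sampling order in the sense of Cooke et al. (2015). The variables $\epsilon_i=U_{v_i|C_{i-1}}$ are independent, uniform and jointly independent of $X_E$.

We show by induction on $i$ that each $U_{a|D}$ in the statement with $D\cup a\subseteq C_i$ is a function of $\epsilon_1,\dots,\epsilon_i$. This function will involve only pair copulas whose conditioning sets contain $E$.

Apply (V2) to $A=C_i$ and $v=v_i$. The variables that are new at step $i$ are $U_{v|D_l}$ and $U_{b_l|D_l\cup v}$, for those $l$ with $D_l\supseteq E$. For such $l\le t$, the induction hypothesis covers $U_{b_l|D_l}$. Starting from $U_{v|D_{t+1}}=\epsilon_i$, invert (2.1) for decreasing $l$:
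$$
U_{v|D_l}=h^{-1}_{v|b_l;D_l}(U_{v|D_{l+1}}\mid U_{b_l|D_l})\quad\text{almost surely}. \tag{A.1}
$$
Then (2.1) gives $U_{b_l|D_l\cup v}$. This proves parts 1 and 2.

For part 3, let $v=v_i\in N(E)$. Then $E=D_l$ for some $l$. If $i=1$, then $W^E_v=\epsilon_1$. Otherwise, truncation gives $U_{v|D_{l+1}}=\epsilon_i$, and (A.1) reads $W_v^E=h^{-1}_{v|b_l;E}(\epsilon_i\mid W^E_{b_l})$. Here $b_l$ is an earlier variable adjacent to $v$ in $\tau_E$. This is the sequential construction of the stated Markov tree. ∎

**Proof of Corollary 3.3.** Given $X_E$, the variables $W^E_a$ are increasing transforms of the $X_a$. Their joint law does not depend on $X_E$, which gives the formula and the equivalence. If $x$ and $y$ are neighbours of $s$, then $x,y\in N(E\cup s)$. By Theorem 3.2, $(U_{x|E\cup s},U_{y|E\cup s})$ is independent of $X_{E\cup s}$, hence of $U_{s|E}$. ∎

### A.2 Proofs for Section 4

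**Proof of Proposition 4.2.** If $x$ and $z$ are not adjacent, their path in $\tau_E$ is a walk of cost zero by Corollary 3.3.

Now take a walk without off-path triples. Each $v_i$ lies between $v_{i-1}$ and $v_{i+1}$. The tree paths between consecutive terms thus concatenate without backtracking, and form the path from $v_0$ to $v_l$. This path has the interior vertex $v_1$. So every walk between adjacent vertices contains an off-path triple and has positive cost.

Finally, suppose $\Delta_E$ vanishes on the two-edge paths of a spanning tree $\tau'$. If an edge of $\tau_E$ were missing from $\tau'$, its endpoints would be joined in $\tau'$ by a walk of cost zero. ∎

**Proof of Lemma 4.4.** The independence and comonotone or countermonotone limits are classical. All conditions are preserved by rotations.

*Condition (A1).* Put $\ell(u)=-\log\{u(1-u)\}$. It suffices that $\log c_\theta$ be holomorphic near $\theta_0$, with gradient at most $K\{1+\ell(u)+\ell(v)\}$. Indeed, $e^{\varepsilon\ell(U)}$ is integrable for uniform $U$ and $\varepsilon<1$.

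The bound is immediate for the Frank and Gaussian families. For the others, note that $t^\theta$ and its $\theta$-derivative are bounded uniformly in $t\in(0,1]$ on compact subsets of $\operatorname{Re}\theta>0$. Write $\bar u=1-u$, $x=-\log u$ and $y=-\log v$. The Clayton, Joe and Gumbel densities are built, respectively, from
$$
\begin{aligned}
u^{-\theta}+v^{-\theta}-1&=u^{-\theta}\{1+(u/v)^\theta-u^\theta\} && (u\le v),\\
B=\bar u^\theta+\bar v^\theta-\bar u^\theta\bar v^\theta&=\bar u^\theta\{1+(\bar v/\bar u)^\theta-\bar v^\theta\} && (\bar v\le\bar u),\\
A=(x^\theta+y^\theta)^{1/\theta}&=x\{1+(y/x)^\theta\}^{1/\theta} && (y\le x).
\end{aligned}
$$
Each expression in braces lies in $[1,2]$ at $\theta_0$, and stays uniformly close to that interval for nearby complex $\theta$. The remaining non-elementary factors are $B+\theta-1$ and $A+\theta-1$, with $\theta_0>1$. They stay away from zero and have bounded logarithmic derivatives. The gradient bound follows.

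For the Student family, let $a,b$ be the $t_\nu$ quantiles of $u,v$, and put $\mu=\min(u,\bar u)$. The tail probability beyond $|a|$ is $|a|^{-\nu}$ times a function that is holomorphic and non-zero near $(1/|a|,\nu)=(0,\nu_0)$. By the implicit function theorem, $a=\alpha(u,\nu)\mu^{-1/\nu}$, where $\alpha$ is holomorphic in $\nu$. Both $\alpha$ and $\partial_\nu\alpha$ are bounded uniformly in $u$, and $\alpha$ stays away from zero as $\mu\to0$.

The density is a constant times powers of
$$
1+a^2/\nu,\qquad 1+b^2/\nu,\qquad 1+(a^2-2\rho ab+b^2)/\{\nu(1-\rho^2)\}.
$$
Multiply each by the corresponding $\mu^{2/\nu}$, using the smaller $\mu$ for the third. The results have bounded gradients, and are bounded away from zero and infinity at the real parameter. This gives the bound.

For the mixtures, $c_{t,\theta}/c_{t_0,\theta_0}$ is locally uniformly bounded.

*Rigidity.* The families are exchangeable, so one order of the arguments suffices. Suppose $h(u|v)\sim g_*(u)g(v)$ as $u\to0$. Invariance of the ratios $h(u|v)/h(u|v')$ gives $g\circ T=\varsigma g$ for a constant $\varsigma$.

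For the Clayton, Frank ($\theta\neq0$) and Joe families, $g(v)$ is $v^{-1-\theta}$, $e^{-\theta v}$ and $\bar v^{\theta-1}$, respectively. Each is strictly monotone, which gives injectivity, and has a finite positive limit at an endpoint. So $\varsigma=1$ and $T$ is the identity.

For the Student family with $\rho\ne0$, we have $g=(\nu+b^2)^{(\nu+1)/2}$. Comparing minima gives $\varsigma=1$, so $T$ fixes $1/2$ and is the identity on either side. Injectivity follows from the conditional median $\rho b$.

For the Gumbel family, $g=e^yy^{\theta-1}$ is strictly monotone. With $y'=-\log Tv$, the relation $g\circ T=\varsigma g$ shows that $y'-y$ is bounded. Applying the same argument to $1-h$ as $u\to1$ shows that $T$ multiplies $g_1=y^{-\theta}(y+\theta-1)$ by a constant. Letting $y\to\infty$, this constant is one. Since $g_1$ is strictly monotone, $T$ is the identity.

The mixtures have the Frank densities as pointwise limits. ∎

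**Lemma A.1 (Continuity).** *The quantity $\Delta_E(x,y;s)$ is continuous in the joint density for the $L^1$ norm. A vine copula density is $L^1$-continuous in its pair copula densities.*

*Proof.* If $f_n\to f$ in $L^1$, the conditional densities converge in mean $L^1$ distance. The conditional distribution functions therefore converge in $f$-probability. So the three arguments of $\mathcal D$ converge jointly in law, which proves the first claim.

For the second, use induction over vine sets. At an edge $(a,b;D)$, the joint density is $G\cdot c_e(U)$, where $G=f_{D\cup a}f_{D\cup b}/f_D$ and $U=(U_{a|D},U_{b|D})$. Under $G$, the pair $U$ is uniform on the square. By induction, $G_n\to G$ in $L^1$ and $U_n\to U$ in $G$-probability. For bounded continuous $g$,
$$
\|G_nc_{n,e}(U_n)-Gc_e(U)\|_1\le\|c_{n,e}-g\|_1+\|c_e-g\|_1+\|G_ng(U_n)-Gg(U)\|_1 .
$$
The last term tends to zero. Now let $g$ approach $c_e$. ∎

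**Lemma A.2 (Chains).** *Let $X-Y-S$ be a Markov chain with uniform margins. Suppose one of its two copulas is rigid, and the other is rigid or Gaussian with correlation $1/2$. Then the conditional copula of $(X,Y)$ given $S=z$ is not almost everywhere constant in $z$.*

*Proof.* Let $F_z$ and $G_z$ be the conditional distribution functions of $X$ and $Y$ given $S=z$. They are increasing homeomorphisms. Let $h$ be the conditional distribution function of $X$ given $Y$.

Given $S=z$, the conditional distribution function of $F_z(X)$ given $G_z(Y)=w$ is $p\mapsto h(F_z^{-1}p\mid G_z^{-1}w)$. It is continuous in $(p,w)$. If the conditional copulas at $z\ne z'$ agree, then $R=F_{z'}^{-1}F_z$ and $T=G_{z'}^{-1}G_z$ leave $h$ invariant.

If the copula of $(X,Y)$ is rigid, this gives $G_z=G_{z'}$. That contradicts injectivity for the copula of $(Y,S)$.

If the copula of $(X,Y)$ is Gaussian, invariance forces $T$ to be a shift on the normal scale. This holds for almost all $z,z'$, and hence for all by continuity. So $\Phi^{-1}(Y)=g(S)+\epsilon$, with $\epsilon$ independent of $S$. The function $g$ is continuous and injective, hence monotone. By Cramér's decomposition theorem, $g(S)$ and $\epsilon$ are normal. The copula of $(Y,S)$ is then Gaussian, contradicting its rigidity. ∎

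**Proof of Theorem 4.5.** *Part 1.* Suppose the copula is also simplified along $\mathcal V'$, and the first $j-1$ trees agree, where $j\le q$. Then the sets $N(E)$ with $|E|=j-1$ agree. By Corollary 3.3, $\Delta_E$ vanishes on the two-edge paths of $\tau'_E$. Proposition 4.2 gives $\tau'_E=\tau_E$, so the $j$th trees agree.

*Part 2.* Fix $E$ and an off-path triple $(x,y;s)$, and put $j_0=|E|+1$. Write $W=W^E$, and let $A,B,S$ be the three arguments of $\mathcal D$. Since moments determine signed measures on a cube, $\Delta_E(x,y;s)=0$ if and only if
$$
M=\operatorname{Cov}(A^{n_1}B^{n_2},S^{n_3})=0\quad\text{for all integers }n_1,n_2,n_3\ge2. \tag{A.2}
$$
Let $\theta_j$ collect the parameters of $T_j$. For $j_0\le j\le q$, let $\mathcal Z_j$ be the set of $(\theta_1,\dots,\theta_j)$ for which (A.2) holds in the $j$-truncated model. It is closed by (A1) and Lemma A.1. Suppose, for a contradiction, that $\mathcal Z_q$ has positive measure.

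*Step 1: analyticity in the last tree.* Consider the $j$-truncated model with $\theta_1,\dots,\theta_{j-1}$ fixed. Neither the arguments of the pair copulas in $T_j$ nor $W$, as functions of the data, depend on $\theta_j$. The likelihood ratio against a reference value $\theta_j^0$ is
$$
\Lambda_{\theta_j}=\prod_{e\in T_j}(c_{e,\theta_j}/c_{e,\theta_j^0})(U_{a|D},U_{b|D}).
$$
By (A1) and Hölder's inequality, for any $p$ this ratio is holomorphic near $\theta_j^0$ and has an envelope $\Lambda^*\in L^p$ under the reference law. Write $\mathsf E_0$ for expectation under that law.

Since $W_s$ is uniform for every parameter,
$$
h^E_{x|s}(u|w)=\mathsf E_0\{\Lambda_{\theta_j}\mathbf 1(W_x\le u)\mid W_s=w\}.
$$
This is holomorphic in $\theta_j$ and bounded by $\mathsf E_0(\Lambda^*\mid W_s=w)$. Hence the integrand in
$$
M=\mathsf E_0\big[\Lambda_{\theta_j}A^{n_1}B^{n_2}\{W_s^{n_3}-1/(n_3+1)\}\big]
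$$
is holomorphic, with an integrable envelope when $p=n_1+n_2+1$. So $M$ is real analytic in $\theta_j$.

*Step 2: removing trees.* Suppose $\mathcal Z_j$ has positive measure. By Fubini's theorem, its section has positive measure for a set of $(\theta_1,\dots,\theta_{j-1})$ of positive measure. For these values, Step 1 shows that (A.2) holds for all $\theta_j$.

If $j>j_0$, let all copulas in $T_j$ tend to independence. By Scheffé's lemma and Lemma A.1, $\mathcal Z_{j-1}$ has positive measure. Repeating this, we reach $j=j_0$. By Theorem 3.2(3), the Markov tree on $\tau_E$ then has $\Delta_E(x,y;s)=0$ for *all* values of its parameters.

*Step 3: contracting edges.* Let $o$ be the vertex where the three paths between $x$, $y$ and $s$ meet. Then $o\ne s$, and by symmetry we may assume $o\ne x$. Let $x_1$ and $s_1$ be the neighbours of $o$ towards $x$ and $s$. The edges $\{o,x_1\}$ and $\{o,s_1\}$ are not both Gaussian. By continuity, we may give each of them a rigid copula, or correlation $1/2$ if its family is Gaussian.

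Let the other edges on the three paths tend to their comonotone or countermonotone limits. Put $(X,Y,S)=(W_{x_1},W_o,W_{s_1})$, whose law stays fixed. Let $(X_n,Y_n,S_n)$ be $(W_x,W_y,W_s)$ along the sequence, with coordinates reflected where needed. Then $(X_n,Y_n,S_n)-(X,Y,S)\to0$ in probability. Also, $S_n$ is conditionally independent of $(X,Y)$ given $S$.

For bounded Lipschitz $\varphi$, put $g(z)=\mathsf E\{\varphi(X,Y)\mid S=z\}$. Since $S$ and $S_n$ are uniform, approximating $g$ by continuous functions gives $g(S)-g(S_n)\to0$ in $L^1$. Thus, with errors tending to zero in $L^1$,
$$
\mathsf E\{\varphi(X_n,Y_n)\mid S_n\}=\mathsf E\{g(S)\mid S_n\}+o(1)=g(S_n)+o(1).
$$
Use a countable convergence-determining class of functions $\varphi$ and pass to a subsequence. For almost every $z$, the law of $(X_n,Y_n)$ given $S_n=z$ converges weakly to that of $(X,Y)$ given $S=z$.

The limit has continuous margins, so the copulas converge. They are constant in $z$ for every $n$, hence also in the limit. This contradicts Lemma A.2. There are finitely many triples, so part 2 follows.

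*Part 3.* Openness follows from Lemma A.1. For density, apply part 2 to the mixture families of Lemma 4.4 through a given specification. Non-degenerate specifications then exist with all mixing weights arbitrarily small. ∎

**Proof of Theorem 4.6.** By Theorem 3.2(2), $\Delta_E$ for $E\neq\varnothing$ equals its value in any vine copula with the same higher pair copulas. So Theorem 4.5(2) gives non-degeneracy at these sets almost everywhere. Once $T_1$ is identified, uniqueness follows as in Theorem 4.5(1). It remains to show that $\omega(a,b)>0$ almost everywhere when $a$ and $b$ are not adjacent in $T_1$.

*Step 1: transforms.* Put $\psi_{ab}(\zeta)=\mathsf E_b(Z_a/Z_b)^\zeta$. The marginal constraints give $\psi_{ab}(-1)=1$, so $0<\psi_{ab}(-1/2)<1$.

The Hüsler–Reiss family has transform $\exp\{\vartheta\zeta(\zeta+1)/2\}$. For the other three families, a beta integral gives
$$
\psi_\vartheta(\zeta)=\frac{\Gamma(\alpha-\rho\zeta)\,\Gamma(\alpha+\rho+\rho\zeta)}{\Gamma(\alpha)\,\Gamma(\alpha+\rho)}. \tag{A.3}
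$$
Here $(\alpha,\rho)$ is $(1,-1/\vartheta)$ for the logistic family, $(1,1/\vartheta)$ for the negative logistic family and $(\vartheta,1)$ for the Dirichlet family.

In each family, $\vartheta\mapsto\psi_\vartheta(-1/2)$ is an analytic diffeomorphism onto $(0,1)$. For (A.3), the derivative is non-zero because the digamma function is strictly increasing and strictly concave. The range follows from the limits at the endpoints. Denote the inverse by $\vartheta(\cdot)$.

The variable $(Z_a/Z_b)^{-1/2}$ always has second moment one, so $\psi_{ab}(-1/2)$ is continuous under weak convergence. It follows that $F_{ab}$ is at distance zero from a family only if it belongs to it. Membership is equivalent to
$$
\psi_{ab}(it)=\psi_{\vartheta(\psi_{ab}(-1/2))}(it)\quad\text{for all real }t. \tag{A.4}
$$
Suppose (A.4) holds, for one of the four families, on a parameter set of positive measure.

*Step 2: removing trees.* Let $l,l'$ be adjacent in $T_1$. For any non-negative function $g$ of the coordinate ratios, homogeneity gives $\mathsf E_{l'}g=\mathsf E_l(g\,Z_l/Z_{l'})$. By Step 1, $Z_l/Z_{l'}$ has a moment of order greater than one under $P_l$. Apply Hölder's inequality along paths of $T_1$. A sufficiently high moment of $g$ under one $P_l$ then controls any prescribed moment under $P_b$.

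For an edge with conditioning set $D$, apply (A1) under $P_l$ with $l\in D$. We find that the likelihood ratio $\Lambda_{\theta_j}$ of the last tree, $j\ge2$, has envelopes in every $L^p(P_b)$ on sufficiently small neighbourhoods. Both sides of (A.4) are therefore real analytic in $\theta_j$. They are also continuous as that tree tends to independence. As in Step 2 of the previous proof, we may remove $T_q,\dots,T_2$ in turn.

*Step 3: the Markov tree.* With one tree left, the ratios along the edges directed away from $b$ are independent under $P_b$. So $\psi_{ab}$ is the product of the transforms along the path from $a$ to $b$. It is analytic in their parameters, so (A.4) holds for all parameter values. Let all but two adjacent edges of the path tend to complete dependence. The product of the two remaining transforms then belongs to $\mathcal L$, whatever their parameters.

A transform (A.3) has no zeros and only simple poles. Within each family, its first positive pole can be placed anywhere in $(0,\infty)$. If both factors have this form, we can give their product a double pole, which no member of $\mathcal L$ has.

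Otherwise, exactly one factor is Hüsler–Reiss. The product has poles, so it is not Hüsler–Reiss. It decays at a Gaussian rate on the imaginary axis, whereas (A.3) decays only exponentially by Stirling's formula. Both cases give a contradiction. ∎

**Proof of Proposition 4.8.** Deciding whether a graph $G$ has treewidth at most $q$ is NP-hard even when its vertices are covered by two cliques (Arnborg et al., 1987). For such graphs, treewidth equals pathwidth (Möhring, 1996). Let $Q$ be the adjacency matrix of $G$ plus $d$ times the identity.

If the copula is $q$-truncated, its log-density is a sum of functions of the complete unions in $T_q$. Every edge of $G$ must lie in one of these sets. By (V3), they give a tree decomposition of width $q$.

Conversely, suppose $G$ has pathwidth at most $q$. Then it lies in an interval graph whose cliques have at most $q+1$ vertices. We build a vine for it directly; see Zhu and Kurowicka (2022) for related constructions.

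Add the vertices in order of their left endpoints. Attach each new vertex $v$, using (V2), along the initial segments of the earlier vertices sorted by decreasing right endpoint. After $v$ is inserted in this ordering, its initial segments are again vine sets, so the construction continues.

The earlier neighbours of $v$ in the interval graph form a clique and an initial segment of size at most $q$. Given these, $X_v$ is independent of all other earlier variables. So all pair copulas after $T_q$ are independence copulas. A Gaussian copula is simplified along every vine, which completes the proof. ∎

### A.3 Proofs for Section 5

Write $\langle\cdot\rangle$ for an average over the rows in use.

**Lemma A.3 (Conditional ranks).** *Conditionally on a σ-field, let a set of $N\ge m$ rows and the values $B_i,\hat B_i\in[0,1]$ be fixed. Let the $A_i\in[0,1]$ be conditionally independent with distribution functions $G_i$, and let the $\hat A_i$ be arbitrary. Let $H(u|v)$ be the conditional distribution function of a copula, $L$-Lipschitz in each argument. Put $\eta=\langle\|G_i-H(\cdot|B_i)\|_\infty\rangle$. With conditional probability at least $1-e^{-2Nt^2}$, the conditional ranks $\hat R_i$ of $\hat A$ given $\hat B$ satisfy*
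$$
\langle|\hat R_i-H(A_i|B_i)|\rangle\le8L\langle|\hat A_i-A_i|\rangle+2L\langle|\hat B_i-B_i|\rangle+\frac{2Lm}{N}+5\Big(\eta+\frac K{\sqrt m}+t\Big).
$$

*Proof.* The blocks are fixed by the conditioning. For a block $J$, let $F_J$ be the empirical distribution function of its $A_i$. Let $H_J$ be the average of its $H(\cdot|B_i)$, and put $\xi_J=\|F_J-H_J\|_\infty$.

By symmetrisation, the expected uniform distance between $F_J$ and its mean is at most $K/\sqrt m$. Changing one $A_i$ changes $\sum_J|J|\xi_J/N$ by at most $1/N$. By McDiarmid's inequality, this sum is at most $\eta+K/\sqrt m+t$ with the stated probability.

For $i\in J$,
$$
|\hat R_i-H(A_i|B_i)|\le|\hat R_i-F_J(A_i)|+\xi_J+|H_J(A_i)-H(A_i|B_i)|.
$$
The ranges of $\hat B$ in the blocks sum to at most one. So the last term averages to at most $2Lm/N+2L\langle|\hat B_i-B_i|\rangle$.

Put $e_i=|\hat A_i-A_i|$. If rows $i$ and $l$ are ordered differently by $A$ and $\hat A$, then $|A_i-A_l|\le2\max(e_i,e_l)$. The interval $[A_i-2e_i,A_i+2e_i]$ has $F_J$-mass at most $4Le_i+2\xi_J$. Charging each such pair to the row with the larger error gives
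$$
\sum_{i\in J}|\hat R_i-F_J(A_i)|\le\sum_{i\in J}(8Le_i+4\xi_J).
$$
Summing over blocks proves the claim. ∎

In the next two proofs, we analyse the statistics computed along the *true* vine. They agree with those of the algorithm until its first mistake. It suffices to show that they select the correct tree at every level.

Let $U_{i,a|D}$ be the model's conditional distribution function evaluated at row $i$, after exact standardisation of the margins. We apply Lemma A.3 with
$$
A_i=U_{i,x|E},\qquad B_i=U_{i,s|E},
$$
conditioning on all data in the columns $E\cup s$. By construction, $I_E$ and $\hat U_{s|E}$ depend only on those columns. Under the model, Theorem 3.2 gives $G_i=h^E_{x|s}(\cdot|B_i)$. This is why no sample splitting is needed.

We also use that $\mathcal D$ changes by at most twice the sum of the mean absolute changes in its arguments.

**Proof of Theorem 5.1.** Suppose the distance from the model is at most $\varepsilon>0$. Call a sequence of non-negative random variables *small* if, with probability tending to one, it is bounded by a function of $\varepsilon$ that depends only on the model and tends to zero with $\varepsilon$. We show by induction that all errors $\langle|\hat U_{i,a|D}-U_{i,a|D}|\rangle$ are small.

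*Case 1.* The initial errors are small by the Glivenko–Cantelli theorem. For the induction step, approximate the density of $(W^E_x,W^E_s)$ within $\varepsilon'$ in $L^1$ by a Lipschitz copula density. Let $H$ be its conditional distribution function.

Densities at $L^1$ distance $\varepsilon$ have conditional densities at mean $L^1$ distance at most $2\varepsilon$. By the law of large numbers, both $\eta$ and $\langle\|H(\cdot|B_i)-h^E_{x|s}(\cdot|B_i)\|_\infty\rangle$ are at most $\varepsilon'$ plus a small term. Lemma A.3 bounds the next error by $K\varepsilon'$ plus a small term with coefficients depending on $\varepsilon'$. Since $\varepsilon'$ is arbitrary, that error is small.

Hence every $|\hat\Delta_E-\Delta_E|$ is small. By (4.1), so is every $|\hat w_E-w_E|$ when $|N(E)|\ge3$. Proposition 4.2 gives the result for sufficiently small $\varepsilon_0$.

*Case 2.* Let $V_i$ be row $i$ on the survival copula scale, and put $Z_i=(n/k)V_i$. By Scheffé's lemma, the law of $Z_i$ given $Z_{ij}<1$ converges in total variation to $r^*(z)\mathbf 1(z_j<1)$.

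One of the sets $I_j$ and $\{i:Z_{ij}<1\}$ contains the other, and the second has binomial size with mean $k$. So $I_E$ differs from $\{i:\max_{j\in E}Z_{ij}<1\}$ in $o_P(k)$ rows. As $r>0$, the ratio $|I_E|/k$ is bounded away from zero with probability tending to one, for small $\varepsilon$.

The event $\max_{j\in E}Z_j<1$ depends only on $Z_E$. Conditioning on it therefore preserves the conclusions of Theorem 3.2. The induction step of Case 1 now applies on $I_E$. Restriction to $I_{E\cup s}$ multiplies the average error by a bounded factor.

To start the induction, fix a constant $M$. The differences $(n/k)\hat V_{ia}-Z_{ia}$ tend to zero in probability, uniformly over the rows with $Z_{ia}\le M$. The limit law has no mass at zero or infinity. Hence the estimated log-ratios differ from the true ones by $o_P(1)$ outside $o_P(k)$ rows of $I_b$.

Their empirical distribution function thus converges uniformly to the continuous function $F^*_{ab}$ associated with $r^*$, which is within $\varepsilon$ of $F_{ab}$. So $|\hat\omega-\omega|$ and the errors of $\hat U_{a|b}$ are small. This also shows that $T_1$ is selected correctly. ∎

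**Proof of Theorem 5.2.** Put $t=K\{\log(d/\delta)/n\}^{1/2}$. A union bound over $O(d^4)$ events shows that the following hold together with probability at least $1-\delta$:

- the initial rank errors are at most $t+1/n$, by the Dvoretzky–Kiefer–Wolfowitz inequality;
- Lemma A.3 holds with $H=h^E_{x|s}$ and $\eta=0$ for all $E,x,s$;
- the empirical values of $\mathcal D$ and of the covariances, computed from the exact $U_{i,a|D}$, are within $Kn^{-1/2}+t$ of their population values, by McDiarmid's inequality.

Let $e_j$ be the largest average error with $j$ conditioning variables. Then
$$
e_{j+1}\le10Le_j+2Lm/n+5(Km^{-1/2}+t).
$$
Since $L\ge1$, it follows that $e_j\le K(10L)^j(n^{-1/3}+t)$. For $n$ as stated, the errors in the covariances are below $\lambda/2$. Those in $\Delta_E$, before screening, are below $\kappa/2$.

All true edges therefore survive screening, and non-adjacent pairs have $\hat w_E<\kappa/2$. Every walk between adjacent vertices contains an off-path triple. That triple is either screened out or has $\hat\Delta_E>\kappa/2$. So the maximum spanning tree is $\tau_E$. ∎

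**Proof of Proposition 5.3.** Distances below are in $T_1$, and constants do not depend on $d$.

*Regularity.* Vine sets are connected in $T_1$. So each factor of the density involves variables within distance $q$ of each other, and each variable occurs in boundedly many factors. The Frank density is positive and jointly analytic on a neighbourhood of $[0,1]^2\times\mathbb R$. Hence the log-density is Lipschitz in each coordinate, with a uniform constant.

This property passes to marginal and conditional densities. Those of boundedly many variables are thus bounded above and below. It follows that the densities of $(W^E_x,W^E_s)$ are uniformly bounded and Lipschitz, which gives $L$. On the edges of $\tau_E$ they are Frank densities with parameter in $J$, which gives $\lambda$.

*Only nearby triples matter.* For $E\ne\varnothing$, every element of $N(E)$ is adjacent to $E$ in $T_1$. For $E=\varnothing$, place disjoint balls of radius $q$ along the path from $x$ to $s$. Each separates the variables on its two sides in the conditional independence graph. The variables in successive balls form a Markov chain with transition densities bounded below.

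By Doeblin's inequality, the covariance of $W^\varnothing_x$ and $W^\varnothing_s$ decays geometrically with distance. It thus suffices to bound $\Delta_E$ from below on the $O(d)$ off-path triples for which $E\cup\{x,y,s\}$ lies in a ball of a certain fixed radius.

*Finitely many configurations.* By (V3), the edges of $T_q$ whose complete unions meet such a ball form a subtree, and it has bounded size. The variables outside this subtree can be integrated out by deleting leaves of $T_q$ one at a time. So each relevant $\Delta_E(x,y;s)$ is one of finitely many functions of boundedly many nearby parameters.

*Small values are unlikely.* By Theorem 4.5(2), for each such function some covariance $M$ in (A.2) is not identically zero. It is jointly real analytic in the parameters, since all integrals are over compact sets and all denominators are positive. The identity $u^l=l(l-1)\int_0^1(u-v)_+v^{l-2}\,dv$ and the Cauchy–Schwarz inequality give $|M|\le K\Delta_E(x,y;s)$.

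By the Weierstrass preparation theorem, a non-zero real analytic function satisfies $\operatorname{Leb}\{|M|\le t\}\le Kt^{1/\beta}$ on a compact box, for some $\beta>0$. Each relevant triple therefore has $\Delta_E<\kappa$ with probability at most $K\kappa^{1/\beta}$. A union bound proves part 1.

Each of these events shares parameters with boundedly many others. For a sufficiently small constant $\kappa_0$, the Lovász local lemma shows that they can all be avoided. This proves part 2. ∎
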